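# A short proof that the Lindelöf hypothesis for Beurling primes is equivalent to the Riemann hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broucke and Weishäupl, extending a theorem of Gonek, Graham and Lee, proved that in a Beurling system with $N(x)=Ax+O(x^{1/2})$ the Lindelöf hypothesis for the primes is equivalent to the Riemann hypothesis. We give a short, self-contained proof. One implication is a single integration by parts. The other is Parseval's identity, applied to a triangle function and to a trapezoid. The proof uses no zeros, no contour integrals and no Borel–Carathéodory lemma.

## 1. Introduction

A *Beurling system* consists of an unbounded sequence $\mathcal P$ of real numbers $1<p_1\le p_2\le\cdots$, called primes, and of all their finite products, called integers. The integers include $1$ and are counted with multiplicity. Let $\pi_{\mathcal P}(x)$ and $N(x)$ count the primes and the integers up to $x$, and put
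$$
\psi(x)=\sum_{p^k\le x}\log p,\qquad \operatorname{Li}(x)=\int_1^x\frac{1-u^{-1}}{\log u}\,du .
$$
As in [BW], the *Riemann hypothesis* (RH) for the system is the statement that $\psi(x)=x+O_\varepsilon(x^{1/2+\varepsilon})$ for every $\varepsilon>0$.

Let $\mathcal A=(a_j)$ be a non-decreasing unbounded sequence with $a_1\ge1$, and let $M\ge0$ be continuously differentiable on $[a_1,\infty)$. Put
$$
r(x,t)=\sum_{a_j\le x}a_j^{-it}-\int_{a_1}^x u^{-it}M'(u)\,du .
$$
The *Lindelöf hypothesis* $\mathrm{LH}(\mathcal A,M)$ of [GGL] states that, for all $\varepsilon,B>0$,
$$
r(x,t)\ll_{\varepsilon,B}M(x)^{1/2}|t|^{\varepsilon}\qquad(a_1\le x\le |t|^B).
$$

We give a new proof of the following theorem.

**Theorem 1** (Broucke–Weishäupl [BW, Theorem 1.3]). *Suppose that $N(x)=Ax+O(x^{1/2})$ for some $A>0$. Then $\mathrm{LH}(\mathcal P,\operatorname{Li})$ is equivalent to RH.*

### Previous proofs

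The case of the rational primes is due to Gonek, Graham and Lee [GGL]. Their method was adapted to generalized von Mangoldt functions by Banks and Sinha [BS], and to Beurling systems in [BW]. The proof in [BW] is the only earlier proof of Theorem 1 that I know. It runs as follows.

* **LH implies RH.** One assumes that the zeta function $\zeta$ of the system has a zero with real part greater than $1/2$. Following Pintz [P], one builds a kernel that cancels all the other zeros. A convolution of the error term with the inverse Mellin transform of this kernel is estimated in two ways, using two contour shifts and convexity bounds for $\zeta$ and $\zeta'$. The resulting contradiction gives a zero-free half-plane. A further Perron inversion gives the estimate for $\psi$.
* **RH implies LH.** Convexity bounds, the Borel–Carathéodory lemma and Cauchy's formula give a bound for $\zeta'/\zeta$. One applies the truncated Perron formula at a point chosen away from all Beurling integers, and shifts the contour past the pole.

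### What is new

Both implications receive different proofs, and none of the tools just listed is needed.

* **LH implies RH** (Section 3). The hypothesis permits $t=x^{\delta}$ with $\delta$ arbitrarily small. Integration by parts removes the twist $u^{-it}$ at the cost of a factor $t$. This replaces the whole Pintz argument by one displayed line.
* **RH implies LH** (Section 4). We work on a single vertical line. Parseval's identity expresses sums over primes as integrals of $\log|\zeta|$, and the only estimate for $\zeta$ that we need is the trivial upper bound.

Beyond calculus and the Euler product, the proof uses only Parseval's identity and the identity theorem for holomorphic functions. It also gives slightly more than Theorem 1.

**Theorem 2.** *Let $r(x,t)$ be formed with $\mathcal A=\mathcal P$ and $M=\operatorname{Li}$.*

*(a) In every Beurling system, $\mathrm{LH}(\mathcal P,\operatorname{Li})$ implies RH. No hypothesis on $N$ is needed.*

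*(b) If $N(x)=Ax+O(x^{1/2})$ and RH holds, then*
$$
r(x,t)\ll x^{1/2}\log x\,\log(x+|t|)\qquad(x\ge p_1,\ t\in\mathbb R).
$$

Theorem 2 implies Theorem 1. Indeed, $x\ll \operatorname{Li}(x)\log x$ for $x\ge p_1$, and every fixed power of $\log(x+|t|)$ is $O_{\varepsilon,B}(|t|^\varepsilon)$ when $p_1\le x\le|t|^B$. The case $t=0$ of (b) also shows that $\mathcal P$ is admissible in the sense of [GGL].

Section 5 weakens the hypothesis on $N$ and gives short proofs of the two integer counterexample theorems of [BW]. It is not needed for Theorem 1.

### Credit for the ingredients

Changing the frequency $t$ by integration by parts is a standard device. It is used in [BW, proof of Theorem 2.3] to pass from integer $t$ to real $t$. Identity (5) below is a form of the convolution formula for $\log\zeta$ of Selberg and Tsang [T]. Step 3 uses on a line the positivity idea that underlies the real-part inequalities of Hadamard, Borel and Carathéodory on a circle. Smoothing over $[x,x+1]$ is also standard; see for example [BDR].

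## 2. Notation and two routine facts

Implied constants may depend on the system, but never on $x$, $t$, $\tau$ or $y$. Put
$$
\Pi(x)=\sum_{p^k\le x}\frac1k,\qquad D(x)=\Pi(x)-\operatorname{Li}(x).
$$
Then $D(1)=0$, and $0<\operatorname{Li}'\le1$.

First, $\int_1^x\log u\,dD(u)=\psi(x)-x+1+\log x$. Partial summation in each direction therefore gives
$$
\text{RH}\iff D(x)\ll_\varepsilon x^{1/2+\varepsilon}\ \text{ for every }\varepsilon>0. \tag{1}
$$

Second, if $\pi_{\mathcal P}(x)\ll x$, then
$$
\Pi(x)-\pi_{\mathcal P}(x)=\sum_{2\le k\le \log x/\log p_1}\frac{\pi_{\mathcal P}(x^{1/k})}{k}\ll x^{1/2}+x^{1/3}\log x\ll x^{1/2}. \tag{2}
$$

## 3. LH implies RH

**Lemma 3.** *If $M(x)\ll x$ and $\mathrm{LH}(\mathcal A,M)$ holds, then for every $\varepsilon>0$,*
$$
\#\{j:a_j\le x\}=M(x)+O_\varepsilon(x^{1/2+\varepsilon}).
$$

*Proof.* Fix $\delta>0$. Given $x\ge a_1$, put $t=x^\delta$. The hypothesis, with exponent $1$ and $B=1/\delta$, gives $r(u,t)\ll_\delta u^{1/2}t$ for all $a_1\le u\le x$. Integrating by parts,
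$$
r(x,0)=x^{it}r(x,t)-it\int_{a_1}^x r(u,t)\,u^{it-1}\,du\ \ll_\delta\ x^{1/2}t^2=x^{1/2+2\delta}.
$$
The left side is $\#\{j:a_j\le x\}-M(x)+M(a_1)$. ∎

*Proof of Theorem 2(a).* Lemma 3 gives $\pi_{\mathcal P}(x)=\operatorname{Li}(x)+O_\varepsilon(x^{1/2+\varepsilon})$. In particular $\pi_{\mathcal P}(x)\ll x$, and RH follows from (2) and (1). ∎

## 4. RH implies LH

We prove Theorem 2(b). The estimate is trivial for bounded $x$, so let $x\ge\max(8,p_1)$ and put
$$
\sigma=\frac12+\frac1{\log x}.
$$
Then $1/2<\sigma<1$ and $x^\sigma=e\,x^{1/2}$.

### Step 1. The trivial upper bound

By (1), the function
$$
F(s)=s\int_1^\infty D(u)u^{-s-1}\,du
$$
is holomorphic for $\operatorname{Re}s>1/2$. For $\operatorname{Re}s>1$ it equals $\int_1^\infty u^{-s}\,dD(u)$, and
$$
\exp\int_1^\infty u^{-s}\,d\Pi(u)=\zeta(s)=s\int_1^\infty N(u)u^{-s-1}\,du,
\qquad
\int_1^\infty u^{-s}\,d\operatorname{Li}(u)=\log\frac{s}{s-1}.
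$$
The first formula is the Euler product. In the second, both sides have derivative $1/s-1/(s-1)$ and tend to $0$ as $s\to+\infty$. Hence
$$
e^{F(s)}=A+(s-1)\int_1^\infty\bigl(N(u)-Au\bigr)u^{-s-1}\,du. \tag{3}
$$
Both sides are holomorphic for $\operatorname{Re}s>1/2$, so (3) holds in that half-plane.

Put $U(\tau)=\operatorname{Re}F(\sigma+i\tau)$. Taking absolute values in (3) gives $e^{U(\tau)}\ll(1+|\tau|)\log x$. Thus, for a constant $C>0$ depending only on the system,
$$
U(\tau)\le L(\tau):=C\log(x+|\tau|). \tag{4}
$$

### Step 2. Parseval's identity

Write $\hat g(\tau)=\int_{\mathbb R}g(v)e^{i\tau v}\,dv$. We claim that every compactly supported Lipschitz function $g:\mathbb R\to\mathbb C$ satisfies
$$
\frac1\pi\int_{\mathbb R}U(\tau)\hat g(\tau)\,d\tau=\int_1^\infty\bigl(g(\log u)+g(-\log u)\bigr)u^{-\sigma}\,dD(u), \tag{5}
$$
with the left side absolutely convergent.

Let $f(v)=D(e^v)e^{-\sigma v}$ for $v\ge0$, let $f(v)=0$ for $v<0$, and let $h=\sigma g-g'$. Both $f$ and $h$ lie in $L^1\cap L^2$; for $f$ this follows from (1). With $s=\sigma+i\tau$ we have $\hat f(-\tau)=F(s)/s$ and $\hat h(\tau)=s\,\hat g(\tau)$. Parseval's identity and an integration by parts give
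$$
\frac1{2\pi}\int_{\mathbb R}F(\sigma+i\tau)\hat g(\tau)\,d\tau=\int_{\mathbb R}f(v)h(v)\,dv=\int_1^\infty g(\log u)u^{-\sigma}\,dD(u).
$$
The first integral converges absolutely by Cauchy–Schwarz. Add the same identity for $g(-v)$ and use $F(\sigma-i\tau)=\overline{F(\sigma+i\tau)}$. This proves (5).

### Step 3. A triangle: $|U|$ is small on average

For real $y$, take $g(v)=\max(1-|v|,0)\,e^{-iyv}$. Then $\hat g(\tau)=K(\tau-y)$, where
$$
K(\tau)=\Bigl(\frac{\sin(\tau/2)}{\tau/2}\Bigr)^2 .
$$
We have $0\le K(\tau)\ll(1+\tau^2)^{-1}$, and $K\ge1/2$ on $[0,1]$.

The right side of (5) involves only $u\le e$, so its modulus is at most $2\Pi(e)+2\operatorname{Li}(e)=O(1)$. Also $|U|\le2L-U$, because $U\le L$ and $L\ge0$. Therefore
$$
\frac12\int_y^{y+1}|U(\tau)|\,d\tau\le\int_{\mathbb R}\bigl(2L(\tau)-U(\tau)\bigr)K(\tau-y)\,d\tau=2\int_{\mathbb R}L(y+\tau)K(\tau)\,d\tau+O(1).
$$
Since $L(y+\tau)\le L(y)+C\log(1+|\tau|)$, we obtain
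$$
\int_y^{y+1}|U(\tau)|\,d\tau\ll\log(x+|y|). \tag{6}
$$

### Step 4. A trapezoid: the sum over primes

Let $w$ be the continuous function that equals $1$ on $[2,x]$, vanishes outside $[1,x+1]$, and is linear on $[1,2]$ and on $[x,x+1]$. Take $g(v)=w(e^v)e^{(\sigma-it)v}$. Since $g(v)=0$ for $v\le0$, the right side of (5) is
$$
\int_1^\infty w(u)u^{-it}\,dD(u)=r(x,t)+O(x^{1/2}).
$$
The error has three sources. The range $u\le\max(2,p_1)$ contributes $O(1)$. The higher prime powers contribute $O(x^{1/2})$ by (2), which applies because $\pi_{\mathcal P}\le N$. The range $x<u\le x+1$ contributes at most $N(x+1)-N(x)+1\ll x^{1/2}$.

For the left side of (5), write $s=\sigma+i\tau$. Then
$$
\hat g(t+\tau)=\int_1^{x+1} w(u)u^{s-1}\,du=\frac1s\Bigl(\int_x^{x+1}u^s\,du-\int_1^2u^s\,du\Bigr).
$$
The last two integrals are trivially $O(x^\sigma)$. Evaluating them shows that they are also $O(x^{\sigma+1}/|s+1|)$. So for each integer $n\ge1$,
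$$
\hat g(t+\tau)\ll x^{1/2}\min\Bigl(\frac1n,\frac{x}{n^2}\Bigr)\qquad(n-1\le|\tau|\le n).
$$
Applying (6) on each of these unit intervals, and splitting the sum at $n=x$, we conclude that
$$
r(x,t)\ll x^{1/2}+x^{1/2}\sum_{n\ge1}\min\Bigl(\frac1n,\frac{x}{n^2}\Bigr)\log(x+|t|+n)\ll x^{1/2}\log x\,\log(x+|t|).
$$
This proves Theorem 2(b), and with it Theorem 1. ∎

## 5. Complements

### The error term under RH

Theorem 2(b) at $t=0$, together with (2) and partial summation, gives $\psi(x)=x+O(x^{1/2}\log^3x)$. The exponent of the logarithm recorded in [BW, Section 3] is $4$. For the rational primes the exponent $2$ is classical, and [BS] gives a twisted version.

### A weaker hypothesis on the integers

**Corollary 4.** *Theorem 1 remains true if we assume only that $N(x)=Ax+O_\varepsilon(x^{1/2+\varepsilon})$ for every $\varepsilon>0$.*

*Proof.* Theorem 2(a) gives one implication. For the other, repeat Section 4 with a fixed $\sigma\in(1/2,1)$, allowing constants to depend on $\sigma$. Identity (3) still holds and gives $e^{U(\tau)}\ll_\sigma1+|\tau|$, hence (4). Steps 2 and 3 are unchanged. Step 4 holds with $x^\sigma$ in place of $x^{1/2}$. Thus
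$$
r(x,t)\ll_\sigma x^\sigma\log x\,\log(x+|t|).
$$
Given $\varepsilon$ and $B$, choosing $\sigma\le 1/2+\varepsilon/(2B)$ yields the required bound. ∎

By [BW, Proposition 3.3], an error term $O(x^\beta)$ with a fixed $\beta>1/2$ would not suffice.

### Integer sequences failing LH

It was conjectured in [GGL] that every admissible sequence of integers satisfies LH. Broucke and Weishäupl gave the following two counterexamples, which also have short proofs.

**Proposition 5** ([BW, Theorem 2.1]). *For each $\varepsilon>0$ there is an integer sequence $\mathcal A$ with counting function $x+O(x^{1/2+\varepsilon})$ for which $\mathrm{LH}(\mathcal A,x)$ fails.*

*Proof.* Choose $\theta$ with $1/2<\theta<\min(1,1/2+\varepsilon)$. Delete the distinct numbers $\lfloor k^{1/\theta}\rfloor$, $k\ge1$, from the positive integers. The remaining sequence has counting function $x-x^\theta+O(1)$, so LH fails by Lemma 3. ∎

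The longer construction in [BW] shows in addition that the failure can occur with $B=2$.

**Proposition 6** ([BW, Theorem 1.2]). *There is a sequence $a_j=3j+\delta_j$ with $\delta_j\in\{0,1,2\}$, and hence with counting function $x/3+O(1)$, for which $\mathrm{LH}(\mathcal A,x/3)$ fails.*

*Proof.* Put $\delta_1=0$. For $m=1,2,4,8,\dots$ in turn, we choose $\delta_j\in\{0,1\}$ on the block $m<j\le2m$. Put $t=3m$ and $d_j=(3j+1)^{-it}-(3j)^{-it}$. On the block, the angle $t\log(1+1/(3j))$ lies in $[3/7,1]$, so $|d_j|\ge2\sin(3/14)>2/5$.

Every complex number $d$ satisfies $|d|\le\sum_{\omega^4=1}\max(0,\operatorname{Re}(\omega d))$. Hence, for some $\omega$, the set $J$ of indices in the block with $\operatorname{Re}(\omega d_j)>0$ satisfies $|\sum_{j\in J}d_j|\ge m/10$. The two choices $\delta_j=0$ and $\delta_j=\mathbf 1_J(j)$ on the block therefore give values of $\sum_{j\le2m}a_j^{-it}$ that differ by at least $m/10$. Take one for which this sum has modulus at least $m/20$.

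At $x=6m+2\le t^2$, the integral in $r(x,t)$ is $O(x/t)=O(1)$, so $|r(x,t)|\ge m/20-O(1)$. But LH with $B=2$ and $\varepsilon=1/4$ would give $r(x,t)\ll m^{3/4}$, which is false for large $m$. ∎
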